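\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{center}
{\Large\bf EXTERIOR MINORS AND INSTANTON BUNDLES}
\end{center}

\centerline{Claude. Autonomous unpublished manuscript}

\vspace{3mm}

{\bf Abstract:} We give a short proof of the theorem of Costa and Ottaviani
that symplectic instanton bundles on $\PP^{2n+1}$ have an affine moduli space.
A matrix defines such a bundle exactly when the $(n+1)$-th power of the
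symplectic form is a linear combination of its maximal exterior minors. The
coefficients are then unique, and taking them as extra coordinates embeds the
variety of monads as a closed subset of a vector space.

\section{Introduction}

Symplectic instanton bundles are the rank $2n$ bundles on $\PP^{2n+1}_{\CC}$
obtained from a self-dual linear monad (Definition~\ref{def:inst}).

They arose for $n=1$ in the construction of self-dual Yang--Mills connections
on $S^4$ (\cite{ADHM}), and were studied for arbitrary $n$ by Okonek and
Spindler (\cite{OS}). Let $MI_{\PP^{2n+1}}(k)$ be the moduli space of those
with $c_2=k$ (Definition~\ref{def:moduli}). In Section~3 we give a new proof of
the main result of \cite{CO}.

\begin{thm}[Costa--Ottaviani]\label{main}
For all $n,k\ge1$ the moduli space $MI_{\PP^{2n+1}}(k)$ is affine.
\end{thm}

As in \cite{CO}, invariant theory reduces the theorem to the affineness of the
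variety $\cQ^0$ of monads. The only earlier proof we know is the one in
\cite{CO}, which shows that $\cQ^0$ is the locus of complexes where a certain
determinant $D$ is nonzero. To see that $D\ne0$ for an instanton $E$, one takes
wedge powers of two exact sequences, proves two series of vanishing statements
for the wedge powers of the kernel bundle of the monad, and combines them through
the duality $\wedge^{n+1}E\simeq\wedge^{n-1}E$.

We show instead that $\cQ^0$ is isomorphic to the set of solutions $(A,\eta)$ of
one explicit equation,
\[\Phi_A(\eta)=\omega^{n+1}.\]
Here $\omega$ is the symplectic bivector, and $\Phi_A(\eta)$ is the combination
of the exterior minors of the matrix $A$ with coefficients $\eta$. The proof
consists of computing the rank of a skew form and the cohomology of one Koszul
complex of sums of line bundles. It uses neither the invariant $D$, nor those
vanishing statements, nor the duality; the bundle $E$ does not appear in it.
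Section~4, which is not needed for Theorem~\ref{main}, applies the same method
to instantons without a symplectic form.

Exterior minors were introduced by Green in his work on linear syzygies
(\cite{Gr}; see also \cite{EW}, Example~1). The injectivity in
Lemma~\ref{minors}(ii) is Proposition~1 in the arXiv version of \cite{Gr}. We
need the image as well, and we obtain both at once by a computation with linear
complexes of the kind familiar from \cite{BGG}. Koszul complexes of wedge powers
are also the basic tool in \cite{CO}. What appears to be new is the equation
above and its use to prove affineness.

\section{Notation and preliminaries}

We recall the construction of the moduli space from \cite{CO}, Section~2. All
vector spaces are complex and finite dimensional.

\begin{nota}
We put $m=2n+2$ and fix a vector space $V$ of dimension $m$, with a basis
$v_1,\dots,v_m$ of $V^*$. The points of $\PP^{2n+1}=\PP(V)$ are the lines in
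$V^*$, and $\OO=\OO_{\PP^{2n+1}}$. By a \emph{matrix} we mean a linear map
$A\colon V^*\otimes K\to W$, where $K$ and $W$ are vector spaces. For $v\in V^*$
we write
\[A_v=A(v\otimes-)\colon K\to W,\qquad L_v=\im A_v.\]
The matrix is \emph{nondegenerate} if $A_v$ is injective for every $v\neq0$.
\end{nota}

Let $I$ have dimension $k$ and let $(W,J)$ be a symplectic vector space of
dimension $2n+2k$. We denote by $\omega\in\wedge^2W$ the bivector which
corresponds to $J$ under the isomorphism $W\simeq W^*$ given by $J$.

\begin{defn}\label{def:inst}
Let $\cQ^0\subset\Hom(V^*\otimes I^*,W)$ be the locally closed subvariety of
nondegenerate matrices such that $A_v^tJA_v=0$ for all $v$. A \emph{symplectic
$k$-instanton bundle} is the cohomology of the monad
\[I^*\otimes\OO(-1)\xrightarrow{\ A\ }W\otimes\OO
  \xrightarrow{\ A^tJ\ }I\otimes\OO(1)\]
attached to some $A\in\cQ^0$.
\end{defn}

In other words,
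\begin{equation}\label{Q0}
A\in\cQ^0\iff L_v\text{ is isotropic of dimension $k$ for every }v\ne0.
\end{equation}

\begin{defn}\label{def:moduli}
The moduli space $MI_{\PP^{2n+1}}(k)$ is the geometric quotient of $\cQ^0$ by
the natural action of the reductive group $GL(I)\times Sp(W)$.
\end{defn}

We use one fact from invariant theory. If a reductive group $G$ acts on an
affine scheme $X$ of finite type over $\CC$, then $\Spec\OO(X)^G$ is a
categorical quotient (\cite{GIT}, Theorem~1.1). Every geometric quotient is
categorical (\cite{GIT}, Proposition~0.1). Hence \emph{a geometric quotient of
$X$ by $G$ is affine}.

Our varieties are reduced and may be reducible. Nothing is lost if $\cQ^0$ is
given the scheme structure defined by its equations, since a noetherian scheme is
affine as soon as its reduction is (\cite{Ha}, Exercise III.3.1).

\section{The map $\Phi_A$ and the proof of the main theorem}

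In the next definition and lemma the vector spaces $K$ and $W$ are arbitrary.

\begin{defn}
For a matrix $A\colon V^*\otimes K\to W$, let
$\Phi_A\colon S^mK\to\wedge^mW$ be the linear map determined by
\[\Phi_A(x^m)=A(v_1\otimes x)\wedge\dots\wedge A(v_m\otimes x)
  \qquad(x\in K).\]
Let $R_A\subset\wedge^mW$ be the subspace of the elements whose image in
$\wedge^m(W/L_v)$ is zero for every $v\ne0$.
\end{defn}

The map $\Phi_A$ is well defined because the right-hand side is a homogeneous
polynomial of degree $m$ in $x$, and its entries are polynomials in the entries
of $A$. Its image is the space of maximal exterior minors of $A$.

\begin{lemma}\label{minors}
{\rm(i)} For every matrix $A$ we have $\im\Phi_A\subset R_A$.

{\rm(ii)} If $A$ is nondegenerate, then $\Phi_A\colon S^mK\to R_A$ is an
isomorphism.
\end{lemma}

\begin{proof}
(i) For $x\in K$ and $v\neq0$, the map $V^*\to W/L_v$, $u\mapsto A(u\otimes x)$,
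kills $v$. Since $\dim V^*=m$, its $m$-th wedge power is zero.

(ii) The cokernel $C$ of $A\colon K\otimes\OO(-1)\to W\otimes\OO$ is a vector
bundle with fibers $W/L_v$. Thus $R_A=H^0(F)$, where $F$ is the kernel of
$\wedge^mW\otimes\OO\to\wedge^mC$. The standard Koszul resolution of $\wedge^mC$
gives the exact sequence
\begin{equation}\label{koszul}
0\to T_m\to\dots\to T_1\to F\to0,\qquad
T_j=S^jK\otimes\wedge^{m-j}W\otimes\OO(-j),
\end{equation}
with differential $x^j\otimes\phi\mapsto jx^{j-1}\otimes(A_v(x)\wedge\phi)$.
On $\PP^{m-1}$ the bundles $T_1,\dots,T_{m-1}$ have no cohomology, so the
connecting maps identify $H^0(F)$ with
$H^{m-1}(T_m)=S^mK\otimes H^{m-1}(\OO(-m))$. After choosing a generator of the
line $H^{m-1}(\OO(-m))$, we get an isomorphism
\[\delta_A\colon S^mK\to R_A,\]
which is functorial in the triple $(K,W,A)$ because (\ref{koszul}) is.

It remains to recognize $\delta_A$. For the identity matrix
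$A_0\colon V^*\otimes\CC\to V^*$ the cokernel has rank $m-1$, so
$R_{A_0}=\wedge^mV^*$. We choose the generator so that
$\delta_{A_0}(1)=v_1\wedge\dots\wedge v_m$. Each $x\in K$ gives a morphism of
triples $(\CC,V^*,A_0)\to(K,W,A)$, by $1\mapsto x$ and $u\mapsto A(u\otimes x)$.
Functoriality yields
$\delta_A(x^m)=A(v_1\otimes x)\wedge\dots\wedge A(v_m\otimes x)$, that is,
$\delta_A=\Phi_A$.
\end{proof}

We now take $K=I^*$ and return to the symplectic space $W$. The point of the
proof is that the open condition and the closed condition in (\ref{Q0}) together
amount to a single vanishing.

\begin{lemma}\label{rank}
Let $L\subset W$ be a subspace with $\dim L\le k$. The image of $\omega^{n+1}$ in
$\wedge^m(W/L)$ is zero if and only if $L$ is isotropic of dimension $k$.
\end{lemma}

\begin{proof}
The image of $\omega$ in $\wedge^2(W/L)$ is a skew form on
$(W/L)^*\simeq L^\perp$, namely the restriction of $J$. Its radical is
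$L\cap L^\perp$, so its rank is
\[2n+2k-\dim L-\dim(L\cap L^\perp).\]
Its $(n+1)$-th power vanishes exactly when this rank is at most $2n$, that is,
when $\dim L=\dim(L\cap L^\perp)=k$.
\end{proof}

\begin{thm}\label{closed}
The projection $(A,\eta)\mapsto A$ is an isomorphism from the closed subvariety
\[Z=\{(A,\eta)\mid\Phi_A(\eta)=\omega^{n+1}\}
  \ \subset\ \Hom(V^*\otimes I^*,W)\times S^mI^*\]
onto $\cQ^0$.
\end{thm}

\begin{proof}
By (\ref{Q0}) and Lemma~\ref{rank}, a matrix $A$ belongs to $\cQ^0$ if and only
if $\omega^{n+1}\in R_A$. So the projection maps $Z$ into $\cQ^0$ by
Lemma~\ref{minors}(i). Conversely, for $A\in\cQ^0$, Lemma~\ref{minors}(ii) shows
that $\Phi_A$ is injective and that the linear system
$\Phi_A(\eta)=\omega^{n+1}$ has exactly one solution $\eta(A)$. Near any point of
$\cQ^0$ some square submatrix of $\Phi_A$ of maximal size is invertible, so
$\eta(A)$ is regular by Cramer's rule. Then $A\mapsto(A,\eta(A))$ is the inverse
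morphism.
\end{proof}

\begin{cor}
The varieties $\cQ^0$ and $MI_{\PP^{2n+1}}(k)$ are affine.
\end{cor}

\begin{proof}
The first is isomorphic to the closed subset $Z$ of a vector space. The second is
its geometric quotient by a reductive group.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{rem}
For $k=1$ the matrix $A$ is square and $\eta$ is a scalar. In suitable bases the
equation of $Z$ is $\eta\det A=1$, so we recover the usual proof that $GL(m)$ is
affine. For general $k$ the covariant $\eta(A)$ takes over the role which
$1/D(A)$ has in \cite{CO}. The further fact proved there, that the degenerate
complexes are cut out by the single equation $D=0$, is neither used nor reproved
here.
\end{rem}

\section{Instanton bundles without a symplectic form}

Costa and Ottaviani also proved affineness for structure group $GL(2n)$
(\cite{CO}, Section~4). This too follows from Lemma~\ref{minors}. Let $K$ and $I$
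have dimension $k$, and let $W$ have dimension $2n+2k$.

\begin{defn}
Let $\cP$ be the variety of pairs $(A,B)$ which define a complex
\[K\otimes\OO(-1)\xrightarrow{\ A\ }W\otimes\OO
  \xrightarrow{\ B\ }I\otimes\OO(1),\]
and let $\cP^0\subset\cP$ be the open subset where $A_v$ and $B_v\colon W\to I$
have rank $k$ for all $v\ne0$. The moduli space $I_{\PP^{2n+1}}(k)$ of
\emph{$k$-instanton bundles} is the geometric quotient of $\cP^0$ by
$GL(I)\times GL(K)\times GL(W)$.
\end{defn}

We need a substitute for $\omega^{n+1}$. For $(A,B)\in\cP$ put
$E_v=\ker B_v/L_v$, and for $\tau\in\wedge^{2n}W$ let $\tau_v$ be its image in
$\wedge^{2n}(W/L_v)$. Fix bases of $K$, $I$ and $W$. They give vectors
\[a(v)=\wedge^kA_v\in\wedge^kW,\qquad b(v)=\wedge^kB_v^t\in\wedge^kW^*,\]
and isomorphisms $\wedge^kW^*\to\wedge^{2n+k}W$ and
$\wedge^kW\to\wedge^{2n+k}W^*$, both denoted by $*$.

\begin{lemma}\label{tau}
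For $(A,B)\in\cP^0$ there are unique $\tau\in\wedge^{2n}W$ and
$\sigma\in\wedge^{2n}W^*$ such that
\begin{equation}\label{ts}
\tau\wedge a(v)=*b(v),\qquad\sigma\wedge b(v)=*a(v)\qquad\text{for all }v.
\end{equation}
Moreover $\tau_v\in\wedge^{2n}E_v$ for all $v\ne0$.
\end{lemma}

\begin{proof}
Let $C$ be the cokernel of $A$. Multiplication by $a$ embeds $\wedge^{2n}C$ as a
subbundle of $\wedge^{2n+k}W\otimes\OO(k)$. Since $a(v)$ and $*b(v)$ are
Pl\"ucker vectors of the subspaces $L_v\subset\ker B_v$, the section $*b$ comes
from a unique section of $\wedge^{2n}C$, whose value at $v$ lies in
$\wedge^{2n}E_v$. If we replace $m$ by $2n$ in (\ref{koszul}), none of the $T_j$
has any cohomology. Hence $\wedge^{2n}W\to H^0(\wedge^{2n}C)$ is bijective, and
this gives $\tau$. The dual monad gives $\sigma$.
\end{proof}

\begin{thm}
The variety $\cP^0$ is affine.
\end{thm}

\begin{proof}
For $(A,B)\in\cP$ consider the matrix
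\[M=A\oplus B^t\colon V^*\otimes(K\oplus I^*)\to W\oplus W^*,\]
and let $\theta=\sum e_i\wedge e_i^*\in\wedge^2(W\oplus W^*)$, where $(e_i)$ and
$(e_i^*)$ are dual bases. The cokernel of $M_v$ is $(W/L_v)\oplus(\ker B_v)^*$.
For any $\tau\in\wedge^{2n}W$, the image of $\tau\wedge\theta$ in the $m$-th wedge
power of this cokernel lies in the summand
$\Hom(\ker B_v,\wedge^{2n+1}(W/L_v))$, and it is multiplication by $\tau_v$.
Therefore
\begin{equation}\label{crit}
\tau\wedge\theta\in R_M\iff\tau_v\wedge E_v=0\text{ for all }v\ne0.
\end{equation}

Let $(A,B)\in\cP^0$ and take $\tau,\sigma$ as in Lemma~\ref{tau}. Then $M$ is
nondegenerate and $\tau_v\wedge E_v\subset\wedge^{2n+1}E_v=0$. By
Lemma~\ref{minors}(ii) there is a unique $\eta\in S^m(K\oplus I^*)$ with
\begin{equation}\label{eta}
\Phi_M(\eta)=\tau\wedge\theta.
\end{equation}
Cramer's rule, applied first to (\ref{ts}) and then to (\ref{eta}), shows that
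$(\tau,\sigma,\eta)$ is a regular function on $\cP^0$. Its graph
$\Gamma\simeq\cP^0$ is locally closed in a vector space, so it is enough to prove
that $\Gamma$ is closed in the Euclidean topology.

Let $(A,B,\tau,\sigma,\eta)$ be the limit of a sequence
$(A_j,B_j,\tau_j,\sigma_j,\eta_j)$ in $\Gamma$. Then $(A,B)\in\cP$, and
(\ref{ts}) and (\ref{eta}) hold. We only have to check that $(A,B)\in\cP^0$. Fix
$v\ne0$ and choose norms. By (\ref{ts}) and the boundedness of the $\sigma_j$,
there are constants $c,c'$ such that
\[0<|a_j(v)|\le c\,|b_j(v)|\le c'\,|\tau_j\wedge a_j(v)|.\]
A limit point $\alpha$ of $a_j(v)/|a_j(v)|$ therefore satisfies
$\tau\wedge\alpha\ne0$. On the other hand $L_v\wedge\alpha=0$ by continuity. Hence
$\tau\notin L_v\wedge(\wedge^{2n-1}W)$, that is, $\tau_v\ne0$.

By (\ref{eta}), Lemma~\ref{minors}(i) and (\ref{crit}), we have
$\tau_v\wedge E_v=0$. So the nonzero $2n$-vector $\tau_v$ is divisible by the
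wedge product of a basis of $E_v$, and
\[2n\ge\dim E_v=2n+2k-\rk A_v-\rk B_v.\]
Thus $A_v$ and $B_v$ both have rank $k$.
\end{proof}

\begin{cor}[Costa--Ottaviani]
The moduli space $I_{\PP^{2n+1}}(k)$ is affine.
\end{cor}

\begin{proof}
It is a geometric quotient of the affine variety $\cP^0$ by a reductive group.
\end{proof}

\end{document}
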